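\documentclass[12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title[Renormalized area and M\"obius energy]{Optimal M\"obius energy estimates for the renormalized area of minimal surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract.} \textit{Let $\Gamma\subset\R^n$ be a smooth link with $k$ components and M\"obius energy $E(\Gamma)$. We prove that every oriented minimal surface $\Sigma\subset\Hy^{n+1}$ spanning $\Gamma$, of any genus, has renormalized area $\A(\Sigma)\ge -2\pi k-\frac{3}{2\pi}(E(\Gamma)-4k)$. The constant $\frac{3}{2\pi}$ is optimal for every $n\ge2$. It follows that every curve of finite M\"obius energy in $\R^n$ bounds an area-minimizing surface of finite renormalized area, with the same bound.}

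\medskip
\noindent\textbf{Keywords.} Renormalized area, M\"obius energy, Willmore energy, Calibration

\medskip
\noindent\textbf{MSC2020.} 53A10, 49Q15, 57K10

\tableofcontents

\section{Introduction}

Let $\Gamma=\Gamma_1\cup\dots\cup\Gamma_k$ be a smooth link in $\R^n$, $n\ge2$, that is, a union of disjoint embedded closed curves. Denote its total length by $L$. The M\"obius energy of $\Gamma$ \cite{OH,FHW} is
\[
E(\Gamma)=\int_\Gamma\int_\Gamma\Big(\frac1{|p-q|^2}-\frac1{d(p,q)^2}\Big)\,dp\,dq,
\]
where $d$ is the distance along $\Gamma$, and $1/d=0$ for points on different components. Regard $\R^n$ as the ideal boundary of
\[
\Hy^{n+1}=\{(x,z):x\in\R^n,\ z>0\},\qquad g=z^{-2}(dx^2+dz^2).
\]
If a surface $\Sigma\subset\Hy^{n+1}$ meets $\R^n$ orthogonally along $\Gamma$, its renormalized area \cite{GW,AM} is
\[
\A(\Sigma)=\lim_{\varepsilon\to0}\Big(|\Sigma_\varepsilon|-\frac L\varepsilon\Big),\qquad \Sigma_\varepsilon=\Sigma\cap\{z>\varepsilon\},
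\]
where $|\cdot|$ is the hyperbolic area. Both quantities are M\"obius invariant, and round circles are extremal for both. For a single curve and a minimal $\Sigma$,
\[
E(\Gamma)\ge4\qquad\text{and}\qquad \A(\Sigma)\le-2\pi,
\]
with equality only for a circle and its hemisphere \cite{FHW,AM,Be}.

This raises the problem of bounding the deficit $-\A(\Sigma)-2\pi$ by the excess $E(\Gamma)-4$, and of finding the best constant in such a bound.

For upper bounds on $\A$, Bernstein \cite{Be} proved the sharp inequality $\A(\Sigma)\le-\lambda_c(\Gamma)$ in all dimensions, where $\lambda_c$ is the conformal length of Li and Yau \cite{LY}. Lower bounds need more information on the curve. For planar curves, Bishop found the condition that keeps $\A$ finite.

\begin{theorem}[Bishop \cite{Bi}]\label{bishop}
For a Jordan curve $\Gamma\subset\R^2$ the following are equivalent: $\Gamma$ is a Weil--Petersson curve; $E(\Gamma)<\infty$; $\Gamma$ is the asymptotic boundary of a minimal surface in $\Hy^3$ of finite renormalized area.
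\end{theorem}

For one planar curve, a quantitative version can be approached through the Loewner energy. Martino \cite{Ma} compares this energy with the renormalized area, and Martino and Wang \cite{MW} compare it with the M\"obius energy. The Loewner energy is built from conformal maps onto the two sides of the curve, so this route does not reach knots, links or other space curves.

We compare $\A$ with $E$ directly, in every dimension and with the best constant. The surfaces may have any genus and may be singular in the interior. Write $\gamma$ for an arclength parameterization of $\Gamma$.

\begin{definition}\label{def}
A \emph{spanning surface} of $\Gamma$ is a locally integral $2$-current $\Sigma$ in $\Hy^{n+1}$ without boundary, whose support is bounded in $\R^{n+1}$, and which in some slab $\{0<z<z_0\}$ is a $C^1$ graph of multiplicity one,
\begin{equation}\label{collar}
y(s,z)=(\gamma(s)+f(s,z),z),\qquad f\perp\gamma'(s),\quad |f|\le Cz^2,\quad |Df|\le Cz.
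\end{equation}
We call $\Sigma$ \emph{minimal} if its varifold is stationary for $g$.
\end{definition}

Condition \eqref{collar} holds whenever $\Sigma$ is $C^2$ up to $\Gamma$ and orthogonal to $\R^n$ there. Everything below applies equally to oriented branched minimal immersions satisfying \eqref{collar}. Our main result is the following.

\begin{theorem}\label{main}
Let $\Gamma\subset\R^n$ be a smooth link with $k$ components and let $\Sigma$ be a minimal spanning surface of $\Gamma$. Then
\begin{equation}\label{mainineq}
\A(\Sigma)\ge-2\pi k-\frac3{2\pi}\big(E(\Gamma)-4k\big).
\end{equation}
Equality holds if and only if $\Gamma$ is a round circle and $\Sigma$ is its hemisphere. For every $n\ge2$, the inequality fails, already for $k=1$, if $\frac3{2\pi}$ is replaced by a smaller number.
\end{theorem}

For minimal $\Sigma$, the number $-\A(\Sigma)$ equals the Euclidean Willmore energy $\W(\Sigma)$; see Lemma \ref{willmore}. In this form the estimate passes to rough curves. We obtain the implication from finite energy to finite renormalized area in Theorem \ref{bishop} for curves in any dimension, with an optimal bound.

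\begin{theorem}\label{rough}
Let $\Gamma\subset\R^n$ be a rectifiable Jordan curve with $E(\Gamma)<\infty$. There is an integral current $\Sigma$ in $\R^{n+1}$ with boundary $\Gamma$, supported in $\Hy^{n+1}\cup\Gamma$ and area-minimizing in $\Hy^{n+1}$, such that
\[
\W(\Sigma)\le2\pi+\frac3{2\pi}\big(E(\Gamma)-4\big).
\]
Moreover, $|\Sigma_\varepsilon|-|\partial\Sigma_\varepsilon|\to-\W(\Sigma)$ along a sequence $\varepsilon\to0$, where $|\partial\Sigma_\varepsilon|$ is the hyperbolic length.
\end{theorem}

Theorem \ref{main} also controls the curvature and the shape of $\Sigma$; see Corollary \ref{cor}. For instance, every minimal disc that is $C^2$ up to the boundary satisfies the sharp estimate
\[
\int_\Sigma|A|^2\le\frac3\pi\big(E(\Gamma)-4\big).
\]
Our proof needs an orientation of $\Sigma$. We do not know whether \eqref{mainineq} holds for non-orientable surfaces.

We now describe the proof and the plan of the paper. Section \ref{sec:pre} collects facts on the Poisson kernel and on spanning surfaces. In Section \ref{sec:cal} we assign to each point of $\Hy^{n+1}$ the normalized length measure of $\Gamma$ as seen from that point. These measures define an exact $2$-form of comass at most one. It is the Euler class calibration of Besson, Courtois and Gallot \cite[Chapter 6]{BCG}, applied to a curve in the sphere at infinity. Its primitive is the averaged connection of Thurston's proof of the Milnor--Wood inequality by harmonic measures. In Section \ref{sec:exp} we show that the M\"obius energy appears in the constant term of the boundary integral of this primitive. The calibration alone gives the constant $\frac2\pi$. Adding a divergence term, which can be integrated because $\Sigma$ is minimal, lowers it to $\frac3{2\pi}$. Section \ref{sec:proof} proves the inequality and its consequences, and Section \ref{sec:sharp} shows that the constant is optimal.

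\section{Preliminaries}\label{sec:pre}

Gradients, norms and measures are hyperbolic unless we say otherwise, except that $\Gamma$ always carries Euclidean arclength. For a $2$-plane $T$, the superscripts $\top$ and $\perp$ denote the components tangent and normal to $T$, and $\dv_T$ is the trace of the covariant derivative over $T$.

The unit vector field $\zeta=\nabla\log z$ satisfies $\nabla\zeta=\zeta\otimes\zeta-g$. For $p\in\R^n$ and $y=(x,z)$ put
\[
P(y,p)=\frac{2z}{|x-p|^2+z^2},\qquad \xi(y,p)=\nabla_y\log P(y,p).
\]
The inversion in the unit sphere centered at $p$ is a hyperbolic isometry which carries $P(\cdot,p)$ to $2z$. Hence $\xi$ is the unit vector at $y$ pointing to $p$, and $\nabla^2P=P\,(2\xi\otimes\xi-g)$. Taking traces,
\begin{equation}\label{traces}
\dv_T\zeta=-1-|\zeta^\perp|^2,\qquad \dv_T\nabla P=-2P\,|\xi^\perp|^2 .
\end{equation}

Let $\Sigma$ be a spanning surface. Differentiating $f\cdot\gamma'=0$ gives
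\begin{equation}\label{tang}
f_z\cdot\gamma'=0,\qquad f_s\cdot\gamma'=-f\cdot\gamma''=O(z^2).
\end{equation}
In the coordinates \eqref{collar}, the area element of $\Sigma$, the length element of $\partial\Sigma_z$ and the outer unit conormal are therefore
\begin{equation}\label{elements}
\frac{1+O(z^2)}{z^2}\,ds\,dz,\qquad\frac{1+O(z^2)}z\,ds,\qquad \nu=z\big(-e_{n+1}+O(z)\big).
\end{equation}
In particular the limit defining $\A(\Sigma)$ exists. If $\Sigma$ is minimal, then for every smooth vector field $Z$ on $\Hy^{n+1}$ and $\varepsilon<z_0$,
\begin{equation}\label{firstvar}
\int_{\Sigma_\varepsilon}\dv_\Sigma Z=\int_{\partial\Sigma_\varepsilon}\langle Z,\nu\rangle .
\end{equation}

A varifold that is stationary for $g$ has Euclidean mean curvature $H=-2e_{n+1}^\perp/z$. Its Euclidean Willmore energy is thus
\[
\W(\Sigma)=\frac14\int_\Sigma|H|^2\,d\mathcal H^2_{\mathrm{euc}}=\int_\Sigma|\zeta^\perp|^2 .
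\]
The next identity is well known; see \cite[Section 8]{AM}.

\begin{lemma}\label{willmore}
A minimal spanning surface satisfies $\A(\Sigma)=-\W(\Sigma)$.
\end{lemma}

\begin{proof}
By \eqref{traces} and \eqref{firstvar} with $Z=\zeta$,
\begin{equation}\label{areaW}
|\Sigma_\varepsilon|+\int_{\Sigma_\varepsilon}|\zeta^\perp|^2=\int_{\partial\Sigma_\varepsilon}|\zeta^\top| .
\end{equation}
Since $|\zeta^\perp|=O(z)$, the right side is $L/\varepsilon+O(\varepsilon)$.
\end{proof}

The following lemma is needed only for Theorem \ref{rough} and for the optimality of the constant. The comparison statement is essentially \cite[Proposition 5.1]{AM}.

\begin{lemma}\label{exist}
Every smooth embedded closed curve $\Gamma\subset\R^n$ has an area-minimizing spanning surface $\Sigma$. It satisfies $\A(\Sigma)\le\A(\widetilde\Sigma)$ for every spanning surface $\widetilde\Sigma$ of $\Gamma$.
\end{lemma}

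\begin{proof}
By a theorem of Lin \cite{L2} (Anderson \cite{An} and Hardt--Lin \cite{HL} for $n=2$), there is a complete area-minimizing current $\Sigma$ with ideal boundary $\Gamma$ which, near $\Gamma$, is a $C^{1,\alpha}$ surface of multiplicity one with boundary $\Gamma$. It lies in the hyperbolic convex hull of $\Gamma$ \cite{An}. We check \eqref{collar}.

Choose $r_0>0$ such that every open ball of radius $r_0$ tangent to $\Gamma$ misses $\Gamma$. The half-balls over these balls miss $\Sigma$. So a point $(\gamma(s)+f,z)\in\Sigma$ with $f\perp\gamma'(s)$ and $|f|\le r_0$ satisfies $(r_0-|f|)^2+z^2\ge r_0^2$, whence $|f|\le z^2/r_0$. Thus $\Sigma$ is vertical along $\Gamma$ and is a $C^1$ normal graph near $\Gamma$.

Near a point at small height $z$, write $\Sigma$ as the graph of a map $\varphi$ over a disc of radius $z/2$ in the vertical plane tangent to $\Gamma$ at $\gamma(s)$. Then $|\varphi|\le Cz^2$. The components of $\varphi$ solve $\partial_a(z^{-2}\sqrt{\det G}\,G^{ab}\partial_b\varphi)=0$, where $G$ is the induced Euclidean metric. After scaling the disc to unit size, the coefficients are uniformly elliptic and uniformly H\"older. The interior gradient estimate gives $|D\varphi|\le Cz$ at the center, and hence $|Df|\le Cz$.

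Now let $\widetilde\Sigma$ be given by $\tilde f$ near $\Gamma$, and orient it like $\Sigma$. Take a smooth $\eta$ with $\eta=1$ on $[0,1]$ and $\eta=0$ on $[2,\infty)$. Replace $\tilde f$ by $\tilde f+\eta(z/\varepsilon)(f-\tilde f)$. This function satisfies \eqref{collar} uniformly in $\varepsilon$, so by \eqref{elements} the renormalized area changes by $O(\varepsilon)$. The new surface agrees with $\Sigma$ in $\{z\le\varepsilon\}$. Since $\Sigma$ minimizes area, $\A(\Sigma)\le\A(\widetilde\Sigma)+O(\varepsilon)$.
\end{proof}

\section{The calibration of the visual measures}\label{sec:cal}

Fix an orientation and a point $p_j$ on each $\Gamma_j$, and let $L_j$ be the length of $\Gamma_j$. Let $\gamma:[0,L)\to\Gamma$ run through the components one after another by arclength. It covers $\Gamma_j$ on an interval $I_j$, starting from $p_j$. For $y\in\Hy^{n+1}$ and $\sigma\in[0,L]$ define
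\[
U(y)=\int_\Gamma P(y,p)\,dp,\qquad m(y,\sigma)=\frac{P(y,\gamma(\sigma))}{U(y)},\qquad F(y,\sigma)=\int_0^\sigma m(y,\sigma')\,d\sigma' .
\]
Thus $U(y)$ is the length of $\Gamma$ in the visual metric at $y$. The measure $\mu_y=m(y,\sigma)\,d\sigma$ is a probability measure with distribution function $F(y,\cdot)$. With $d$ denoting the differential in $y$, consider the smooth $1$-form
\[
\lambda=\int_0^L m(y,\sigma)\,dF(y,\sigma)\,d\sigma
\]
on $\Hy^{n+1}$.

\begin{proposition}\label{pointwise}
Let $e_1,e_2$ be an orthonormal basis of a $2$-plane $T$ tangent to $\Hy^{n+1}$ at $y$. Then
\begin{equation}\label{key}
2\pi\,|d\lambda(e_1,e_2)|+\frac12\big|(\nabla\log U)^\top\big|^2\le1+\frac12\dv_T\nabla\log U .
\end{equation}
\end{proposition}

\begin{proof}
Put $\bar\xi=\int\xi\,d\mu_y$. Then $\nabla\log U=\bar\xi$ and $\nabla\log m=\xi-\bar\xi$. By \eqref{traces} and $|\xi|=1$,
\[
\dv_T\nabla\log U=-2\int|\xi^\perp|^2d\mu_y-|\bar\xi^\top|^2=2\int|\xi^\top|^2d\mu_y-2-|\bar\xi^\top|^2 .
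\]
Hence
\begin{equation}\label{fisher}
1+\frac12\dv_T\nabla\log U=\int|\xi^\top-\bar\xi^\top|^2\,d\mu_y+\frac12|\bar\xi^\top|^2 .
\end{equation}

It remains to bound $2\pi|d\lambda(e_1,e_2)|$ by the integral on the right. Let $F_i(\sigma)=dF(y,\sigma)(e_i)$. These functions are Lipschitz in $\sigma$. They vanish at $0$ and $L$, because $F(y,0)=0$ and $F(y,L)=1$ for all $y$. Since $m=\partial_\sigma F$,
\[
d\lambda(e_1,e_2)=\int_0^L\big(F_2\,\partial_\sigma F_1-F_1\,\partial_\sigma F_2\big)\,d\sigma .
\]
Use $t=F(y,\sigma)\in[0,1]$ as a new variable, so that $dt=d\mu_y$, and denote $d/dt$ by a dot. Then
\[
\dot F_i=\frac{dm(e_i)}m=\langle\xi-\bar\xi,e_i\rangle .
\]
Expand the closed curve $F_1+iF_2$ as $\sum_{l\in\mathbb Z}c_le^{2\pi ilt}$. We get
\[
2\pi|d\lambda(e_1,e_2)|=4\pi^2\Big|\sum_l l|c_l|^2\Big|\le4\pi^2\sum_l l^2|c_l|^2=\int_0^1(\dot F_1^2+\dot F_2^2)\,dt .
\]
The last integral is $\int|\xi^\top-\bar\xi^\top|^2d\mu_y$. Together with \eqref{fisher}, this proves \eqref{key}.
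\end{proof}

\section{Expansions at the ideal boundary}\label{sec:exp}

Let $\Sigma$ be a spanning surface. Orient $\Gamma$ so that $s\mapsto y(s,z)$ gives the boundary orientation of $\partial\Sigma_z$. For $s\in I_j$ set
\begin{equation}\label{V}
V(s)=\int_\Gamma\Big(\frac1{|\gamma(s)-q|^2}-\frac1{d(\gamma(s),q)^2}\Big)dq-\frac4{L_j}.
\end{equation}
This function is bounded, and
\begin{equation}\label{intV}
\int_0^LV(s)\,ds=E(\Gamma)-4k .
\end{equation}

In this section $s\in I_j$, $y=y(s,z)=(x,z)$, and
\[
D=|x-\gamma(\sigma)|^2+z^2,\qquad\text{so that}\qquad P(y,\gamma(\sigma))=\frac{2z}D .
\]
All error terms refer to $z\to0$ and are uniform in $s$. On the components other than $\Gamma_j$, the function $D$ is bounded below. On $\Gamma_j$ we extend $\gamma$ periodically and write
\[
\sigma=s+h,\qquad |h|\le L_j/2,\qquad D_0=h^2+z^2 .
\]

\begin{lemma}\label{integrals}
On $\Gamma_j$ we have
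\begin{equation}\label{D}
D\ge cD_0,\qquad D=D_0+O(D_0^2),\qquad(\partial_s+\partial_\sigma)D=O(D_0^{3/2}),
\end{equation}
where $c>0$. Moreover,
\begin{equation}\label{three}
\int_\Gamma\frac{d\sigma}D=\frac\pi z+V(s)+o(1),\quad
\int_\Gamma\frac{d\sigma}{D^2}=\frac\pi{2z^3}+O\Big(\frac1z\Big),\quad
\int_\Gamma\frac{\gamma(\sigma)-x}{D^2}\,d\sigma=O\Big(\frac1z\Big).
\end{equation}
\end{lemma}

\begin{proof}
The first bound in \eqref{D} holds because $\Gamma_j$ is embedded and $|f|\le Cz^2$. Write
\[
\gamma(\sigma)-x=h\gamma'(s)+w,\qquad v=\gamma'(\sigma)-\gamma'(s)-f_s .
\]
Taylor's formula, $\gamma'\cdot\gamma''=0$, \eqref{collar} and \eqref{tang} give
\[
|w|\le CD_0,\qquad w\cdot\gamma'(s)=O(|h|^3),\qquad|v|\le CD_0^{1/2},\qquad v\cdot\gamma'(s)=O(D_0).
\]
The other two statements in \eqref{D} now follow from
\[
D=D_0+2h\,w\cdot\gamma'(s)+|w|^2,\qquad(\partial_s+\partial_\sigma)D=2\,(h\gamma'(s)+w)\cdot v .
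\]

By \eqref{D}, the difference $D^{-1}-D_0^{-1}$ is bounded. It converges to $|\gamma(s)-\gamma(\sigma)|^{-2}-h^{-2}$, uniformly on $\{|h|\ge\delta\}$ for each $\delta>0$. Also
\[
\int_{-L_j/2}^{L_j/2}\frac{dh}{D_0}=\frac\pi z-\frac4{L_j}+o(1).
\]
Adding the other components gives the first formula in \eqref{three}. The second follows from $D^{-2}=D_0^{-2}+O(D_0^{-1})$. For the third, the integrand on $\Gamma_j$ is $h\gamma'(s)D_0^{-2}+O(D_0^{-1})$, and the leading term is odd in $h$.
\end{proof}

Since $U=2z\int_\Gamma D^{-1}$, the first formula in \eqref{three} says that
\begin{equation}\label{U}
U=2\pi+2zV(s)+o(z).
\end{equation}

\begin{lemma}\label{flux}
As $z\to0$,
\[
\int_{\partial\Sigma_z}\langle\nabla\log U,\nu\rangle=-\frac1\pi\big(E(\Gamma)-4k\big)+o(1).
\]
\end{lemma}

\begin{proof}
By \eqref{three} and \eqref{U}, the Euclidean partial derivatives of $U$ at $y$ satisfy
\[
z\,\partial_zU=U-4z^3\int_\Gamma\frac{d\sigma}{D^2}=2zV(s)+o(z),\qquad
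z\,\partial_xU=4z^2\int_\Gamma\frac{\gamma(\sigma)-x}{D^2}\,d\sigma=O(z).
\]
With \eqref{elements} this gives $\langle\nabla\log U,\nu\rangle=-zV(s)/\pi+o(z)$. Integrate against the length element in \eqref{elements} and use \eqref{intV}.
\end{proof}

\begin{lemma}\label{holonomy}
As $z\to0$,
\[
-2\pi\int_{\partial\Sigma_z}\lambda=\frac Lz-2\pi k-\frac2\pi\big(E(\Gamma)-4k\big)+o(1).
\]
\end{lemma}

\begin{proof}
Regard $P$, $m$ and $F$ as functions of $(s,\sigma)$ for fixed $z$. Let $\mathcal D=\partial_s+\partial_\sigma$ for $\sigma\in I_j$, and $\mathcal D=\partial_s$ for $\sigma\notin I_j$. By \eqref{D}, $|\mathcal DP|\le CzD_0^{-1/2}$ on $\Gamma_j$. On the other components $|\mathcal DP|\le Cz$. Therefore
\[
\int_0^L|\mathcal DP|\,d\sigma=O\big(z\log(1/z)\big)=o(1).
\]
As $\Gamma_j$ is closed, $\partial_sU=\int_0^L\mathcal DP\,d\sigma=o(1)$. It follows that $\int_0^L|\mathcal Dm|\,d\sigma=o(1)$.

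Let $m_j(s)=P(y,p_j)/U(y)$. This is the value of $m$ at both ends of $I_j$. Integrating $\partial_sm$ from $0$ to $\sigma$, we find, uniformly in $\sigma$,
\[
\partial_sF=\begin{cases}-m(y,\sigma)+m_j(s)+o(1),&\sigma\in I_j,\\ o(1),&\sigma\notin I_j.\end{cases}
\]
Since $\mu_y$ has total mass one,
\begin{equation}\label{lambdas}
\lambda(\partial_sy)=-\int_{I_j}m^2\,d\sigma+m_j(s)\,\mu_y(I_j)+o(1).
\end{equation}
For the first term, \eqref{three} and \eqref{U} give
\[
\int_{I_j}m^2\,d\sigma=\frac{2\pi/z+O(z)}{\big(2\pi+2zV(s)+o(z)\big)^2}=\frac1{2\pi z}-\frac{V(s)}{\pi^2}+o(1).
\]
For the second term, $\mu_y(I_j)=1+O(z)$. Using \eqref{D} with $\gamma(\sigma)=p_j$ fixed and $s$ varying,
\[
\int_{I_j}m_j(s)\,ds=\frac{1+O(z)}{2\pi}\int_{-L_j/2}^{L_j/2}2z\Big(\frac1{h^2+z^2}+O(1)\Big)dh=1+o(1).
\]
Integrate \eqref{lambdas} over $s\in I_j$, sum over $j$, and use \eqref{intV}.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{rough}}\label{sec:proof}

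We first prove \eqref{mainineq} with a remainder term, which also identifies the equality case. The optimality of the constant is Theorem \ref{sharp} below.

\begin{theorem}\label{remainder}
Let $\Sigma$ be a minimal spanning surface of a smooth link $\Gamma$ with $k$ components. Then
\begin{equation}\label{rem}
\A(\Sigma)+2\pi k+\frac3{2\pi}\big(E(\Gamma)-4k\big)\ge\frac12\int_\Sigma\big|(\nabla\log U)^\top\big|^2 .
\end{equation}
The left side vanishes if and only if $\Gamma$ is a round circle and $\Sigma$ is its hemisphere.
\end{theorem}

\begin{proof}
Integrate \eqref{key} over $\Sigma_\varepsilon$, with $T$ the oriented approximate tangent plane. Stokes' theorem and \eqref{firstvar} give
\[
-2\pi\int_{\partial\Sigma_\varepsilon}\lambda+\frac12\int_{\Sigma_\varepsilon}\big|(\nabla\log U)^\top\big|^2\le|\Sigma_\varepsilon|+\frac12\int_{\partial\Sigma_\varepsilon}\langle\nabla\log U,\nu\rangle .
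\]
By Lemmas \ref{flux} and \ref{holonomy}, this reads
\[
\frac12\int_{\Sigma_\varepsilon}\big|(\nabla\log U)^\top\big|^2\le|\Sigma_\varepsilon|-\frac L\varepsilon+2\pi k+\Big(\frac2\pi-\frac1{2\pi}\Big)\big(E(\Gamma)-4k\big)+o(1).
\]
Letting $\varepsilon\to0$ proves \eqref{rem}.

For a circle and its hemisphere, $E=4$ and $\A=-2\pi$, so the left side of \eqref{rem} vanishes. Conversely, suppose that it vanishes. Then $(\nabla U)^\top=0$ almost everywhere on $\Sigma$. For $\phi\in C_c^\infty(\Hy^{n+1})$, stationarity and \eqref{traces} give
\[
0=\int_\Sigma\dv_\Sigma(\phi\nabla U)=-2\int_\Sigma\phi\int_\Gamma P\,|\xi^\perp|^2\,dp .
\]
So for almost every $y\in\Sigma$, all geodesics from $y$ to $\Gamma$ are tangent to $\Sigma$ at $y$. This means that $\Gamma$ lies in the ideal boundary of the totally geodesic plane tangent to $\Sigma$ at $y$. Hence $\Gamma$ is a round circle, and $\Sigma$ is supported in its hemisphere. By the constancy theorem and \eqref{collar}, $\Sigma$ is that hemisphere with multiplicity one.
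\end{proof}

\begin{remark}
For $k=1$, Lemma \ref{exist} shows that \eqref{mainineq} holds for all spanning surfaces, minimal or not.
\end{remark}

\begin{proof}[Proof of Theorem \ref{rough}]
By a theorem of Blatt \cite{Bl} (see also \cite[Theorem 3.1]{BIN}), mollifying the arclength parameterization of $\Gamma$ gives smooth embedded curves $\Gamma^i$ with $E(\Gamma^i)\to E(\Gamma)$. They converge uniformly to $\Gamma$ and have bounded length. Let $\Sigma^i$ be given by Lemma \ref{exist}, oriented so that its Euclidean boundary is $\Gamma^i$. Lemma \ref{willmore} and Theorem \ref{remainder} give
\[
\W(\Sigma^i)\le2\pi+\frac3{2\pi}\big(E(\Gamma^i)-4\big).
\]

By the convex hull property, all $\Sigma^i$ lie in one Euclidean ball $B_R(0)$. Let $a_i$ be the Euclidean area of $\Sigma^i$. Apply the Euclidean first variation formula to the position field. The boundary term vanishes because the conormal is vertical along $\Gamma^i$. Hence $2a_i\le2R\,(a_i\W(\Sigma^i))^{1/2}$, and the $a_i$ are bounded.

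A subsequence therefore converges to an integral current $\Sigma$ in $\R^{n+1}$ with boundary $\Gamma$. The convex hull property shows that its support meets $\{z=0\}$ only in $\Gamma$. In $\Hy^{n+1}$, the limit is area-minimizing and the associated varifolds converge, by the compactness theorem for minimizing currents \cite[\S34]{Si}. The integrand $|\zeta^\perp|^2$ is nonnegative and continuous in the point and the plane. Thus $\W(\Sigma)\le\liminf\W(\Sigma^i)$, which is the stated bound.

Finally, \eqref{areaW} holds for $\Sigma$ for almost every $\varepsilon$. Since $0\le1-|\zeta^\top|\le|\zeta^\perp|^2$,
\[
\Big||\Sigma_\varepsilon|-|\partial\Sigma_\varepsilon|+\int_{\Sigma_\varepsilon}|\zeta^\perp|^2\Big|\le\int_{\partial\Sigma_\varepsilon}|\zeta^\perp|^2 .
\]
By the coarea formula, the integral of the right side against $d\varepsilon/\varepsilon$ is at most $\W(\Sigma)<\infty$. So the right side tends to zero along a sequence $\varepsilon\to0$.
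\end{proof}

\begin{corollary}\label{cor}
Let $\Sigma$ be a minimal spanning surface of a smooth embedded closed curve $\Gamma\subset\R^n$.
\begin{enumerate}
\item If $\Sigma$ is an immersed surface of genus $\mathsf g$ that is $C^2$ up to $\Gamma$, then its second fundamental form satisfies
\[
\int_\Sigma|A|^2\le\frac3\pi\big(E(\Gamma)-4\big)+8\pi\mathsf g .
\]
\item If $n=2$, $\Sigma$ is embedded and $C^2$ up to $\Gamma$, and $E(\Gamma)<4+\frac23\pi^2(\pi-2)$, then $\Sigma$ is a disc.
\item There are $\delta_0,C>0$, depending only on $n$, with the following property. Suppose $E(\Gamma)\le4+\delta^2$ with $\delta<\delta_0$. Double $\Sigma$ by reflection in $\R^n$ and scale the result to Euclidean area $4\pi$. After a translation, the double has a conformal parameterization $\Phi$ by a unit round sphere, with conformal factor $e^{2u}$, such that
\[
\|\Phi-\mathrm{id}\|_{W^{2,2}}+\|u\|_{C^0}\le C\delta .
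\]
\end{enumerate}
\end{corollary}

\begin{proof}
(1) Combine \eqref{mainineq} with the Gauss--Bonnet formula
\begin{equation}\label{GB}
\A(\Sigma)=-2\pi\chi(\Sigma)-\frac12\int_\Sigma|A|^2
\end{equation}
of \cite{AM,Be}, where $\chi(\Sigma)=1-2\mathsf g$.

For the other two statements, note that the conormals of $\Sigma$ and of its reflection cancel along $\Gamma$. So the double is an integral varifold in $\R^{n+1}$ with mean curvature in $L^2$. Its Willmore energy is
\[
2\W(\Sigma)\le4\pi+\frac3\pi\big(E(\Gamma)-4\big).
\]

(2) Here the double is a closed embedded $C^2$ surface of genus $2\mathsf g$ with Willmore energy less than $2\pi^2$. By the theorem of Marques and Neves \cite{MN}, $\mathsf g=0$.

(3) Here the Willmore energy of the double is at most $4\pi+\delta^2$. Bi and Zhou \cite[Theorem 1.3]{BZ} proved that every integral $2$-varifold of mass $4\pi$ with this energy bound has such a parameterization, provided $\delta$ is small.
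\end{proof}

\section{Sharp constant}\label{sec:sharp}

We test \eqref{mainineq} on the planar curves
\[
\Gamma_\tau=\{e^{\tau\cos2\phi+i\phi}:\phi\in\R/2\pi\mathbb Z\}\subset\R^2
\]
as $\tau\to0$. Second-order expansions of this type are familiar from the study of wavy Wilson lines \cite{SY}. We give the two computations that we need.

\begin{lemma}\label{Eexp}
$E(\Gamma_\tau)=4+2\pi^2\tau^2+O(\tau^4)$.
\end{lemma}

\begin{proof}
Let $\beta(\phi)$ be a smooth regular $2\pi$-periodic parameterization of an embedded curve. In \eqref{V}, remove the arc $|\psi-\phi|<\delta$ around $\beta(\phi)$. Its two halves have lengths $\ell_\pm$ with
\[
\ell_+^{-1}+\ell_-^{-1}=\frac2{|\beta'(\phi)|\,\delta}+O(\delta).
\]
Outside this arc, the integral of $d^{-2}$ is $\ell_+^{-1}+\ell_-^{-1}-4/L$. Also, the integral of $(4\sin^2\frac h2)^{-1}$ over $\delta<|h|<\pi$ is $2/\delta+O(\delta)$. Letting $\delta\to0$ and using \eqref{intV}, we obtain
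\[
E-4=\iint\Big(\frac{|\beta'(\phi)||\beta'(\psi)|}{|\beta(\phi)-\beta(\psi)|^2}-\frac1{4\sin^2\frac h2}\Big)d\phi\,d\psi,\qquad h=\psi-\phi .
\]
For $\beta=e^{\rho+i\phi}$ with $\rho=\tau\cos2\phi$, the integrand is $B/(4\sin^2\frac h2)$, where
\[
B=\frac{\sqrt{(1+\rho'(\phi)^2)(1+\rho'(\psi)^2)}}{1+\sinh^2\frac{\rho(\phi)-\rho(\psi)}2\big/\sin^2\frac h2}-1 .
\]
The function $B$ is smooth, even in $\tau$, symmetric in $(\phi,\psi)$, and zero on the diagonal. So $B/\sin^2\frac h2$ is smooth, and we may expand it in $\tau$ under the integral. The coefficient of $\tau^2$ in $B$ is
\[
2\sin^22\phi+2\sin^22\psi-4\sin^2(\phi+\psi)\cos^2\tfrac h2 .
\]
Its integral over $\phi$ at fixed $h$ is $4\pi\sin^2\frac h2$. Dividing by $4\sin^2\frac h2$ and integrating over $h$ gives $2\pi^2$.
\end{proof}

\begin{lemma}\label{Aexp}
The curve $\Gamma_\tau$ has a spanning surface $S_\tau\subset\Hy^3$ with
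\[
\A(S_\tau)=-2\pi-3\pi\tau^2+O(\tau^4).
\]
\end{lemma}

\begin{proof}
Write points of $\Hy^3$ as $e^t\omega$, where $\omega$ lies in the upper unit hemisphere and has height $c\in(0,1]$ and longitude $\phi$. Then $g=c^{-2}(dt^2+g_{S^2})$, and the area element of $S^2$ is $dc\,d\phi$. Let $S_\tau$ be the graph
\[
t=\tau\,b(c)\cos2\phi,\qquad b(c)=\frac{(1-c)(1+2c)}{1+c}.
\]
The function $b(c)\cos2\phi=\frac{1+2c}{(1+c)^2}(\omega_1^2-\omega_2^2)$ is smooth on the closed hemisphere. Since $b(0)=1$ and $b'(0)=0$, the surface $S_\tau$ meets $\R^2$ orthogonally along $\Gamma_\tau$. So it is a spanning surface.

Its area element is $c^{-2}J\,dc\,d\phi$, where
\[
J=\sqrt{1+\tau^2q},\qquad q=(1-c^2)\,b'^2\cos^22\phi+\frac{4b^2}{1-c^2}\sin^22\phi .
\]
In the coordinates \eqref{collar}, the curve $\{c=\delta\}$ is given by $z=\delta|\gamma(s)|+O(\delta^3)$. Moreover $\int|\gamma|^{-1}ds=\int J(0,\phi)\,d\phi$. By \eqref{elements},
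\[
\A(S_\tau)=\lim_{\delta\to0}\int_0^{2\pi}\Big(\int_\delta^1\frac{J(c,\phi)}{c^2}\,dc-\frac{J(0,\phi)}\delta\Big)d\phi .
\]
As $q(c,\phi)-q(0,\phi)=O(c^2)$, we may expand in $\tau$ to get
\[
\A(S_\tau)=-2\pi+\frac{\pi\tau^2}2\lim_{\delta\to0}\Big(\int_\delta^1\Big((1-c^2)\,b'^2+\frac{4b^2}{1-c^2}\Big)\frac{dc}{c^2}-\frac4\delta\Big)+O(\tau^4).
\]
A direct computation gives
\[
\frac{(1-c^2)\,b'}{c^2}=2-\frac4{c(1+c)},\qquad\Big(2-\frac4{c(1+c)}\Big)'=\frac{4b}{c^2(1-c^2)} .
\]
Integrating by parts and using $b(1)=0$, the integral over $[\delta,1]$ equals
\[
b(\delta)\Big(\frac4{\delta(1+\delta)}-2\Big)=\frac4\delta-6+O(\delta).
\]
The limit is $-6$, which proves the lemma.
\end{proof}

\begin{theorem}\label{sharp}
Let $\Sigma^\tau\subset\Hy^3$ be an area-minimizing spanning surface of $\Gamma_\tau$. Then
\[
\lim_{\tau\to0}\frac{-\A(\Sigma^\tau)-2\pi}{E(\Gamma_\tau)-4}=\frac3{2\pi}.
\]
Consequently, for every $n\ge2$, the constant $\frac3{2\pi}$ in Theorem \ref{main} and the constant $\frac3\pi$ in Corollary \ref{cor}(1) are optimal.
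\end{theorem}

\begin{proof}
By Theorem \ref{remainder}, the quotient is at most $\frac3{2\pi}$. By Lemmas \ref{exist}, \ref{Eexp} and \ref{Aexp}, it is at least
\[
\frac{3\pi\tau^2+O(\tau^4)}{2\pi^2\tau^2+O(\tau^4)},
\]
which tends to $\frac3{2\pi}$. Since $\Hy^3$ is totally geodesic in $\Hy^{n+1}$, the same surfaces are minimal spanning surfaces in every dimension. This completes the proof of Theorem \ref{main}.

In $\Hy^3$, the minimizer $\Sigma^\tau$ is smooth and embedded, and it is $C^2$ up to the boundary by \cite{HL,L1}. For small $\tau$ it is a disc, by Corollary \ref{cor}(2). Then \eqref{GB} gives $\int|A|^2=2(-\A(\Sigma^\tau)-2\pi)$. Hence $\int|A|^2/(E(\Gamma_\tau)-4)$ tends to $\frac3\pi$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AM} S. Alexakis and R. Mazzeo, \emph{Renormalized area and properly embedded minimal surfaces in hyperbolic 3-manifolds}, Comm. Math. Phys. 297 (2010), 621--651.

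\bibitem{An} M. T. Anderson, \emph{Complete minimal varieties in hyperbolic space}, Invent. Math. 69 (1982), 477--494.

\bibitem{Be} J. Bernstein, \emph{A sharp isoperimetric property of the renormalized area of a minimal surface in hyperbolic space}, arXiv:2104.13317.

\bibitem{BCG} G. Besson, G. Courtois and S. Gallot, \emph{Entropies et rigidit\'es des espaces localement sym\'etriques de courbure strictement n\'egative}, Geom. Funct. Anal. 5 (1995), 731--799.

\bibitem{BZ} Y. Bi and J. Zhou, \emph{Optimal rigidity estimates for varifolds almost minimizing the Willmore energy}, arXiv preprint (2024).

\bibitem{Bi} C. J. Bishop, \emph{Weil--Petersson curves, $\beta$-numbers, and minimal surfaces}, Ann. of Math. 202 (2025).

\bibitem{Bl} S. Blatt, \emph{Curves between Lipschitz and $C^1$ and their relation to geometric knot theory}, arXiv:1603.03467.

\bibitem{BIN} S. Blatt, A. Ishizeki and T. Nagasawa, \emph{A M\"obius invariant discretization of O'Hara's M\"obius energy}, arXiv:1809.07984.

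\bibitem{FHW} M. H. Freedman, Z.-X. He and Z. Wang, \emph{M\"obius energy of knots and unknots}, Ann. of Math. 139 (1994), 1--50.

\bibitem{GW} C. R. Graham and E. Witten, \emph{Conformal anomaly of submanifold observables in AdS/CFT correspondence}, Nuclear Phys. B 546 (1999), 52--64.

\bibitem{HL} R. Hardt and F.-H. Lin, \emph{Regularity at infinity for area-minimizing hypersurfaces in hyperbolic space}, Invent. Math. 88 (1987), 217--224.

\bibitem{LY} P. Li and S.-T. Yau, \emph{A new conformal invariant and its applications to the Willmore conjecture and the first eigenvalue of compact surfaces}, Invent. Math. 69 (1982), 269--291.

\bibitem{L1} F.-H. Lin, \emph{On the Dirichlet problem for minimal graphs in hyperbolic space}, Invent. Math. 96 (1989), 593--612.

\bibitem{L2} F.-H. Lin, \emph{Asymptotic behavior of area-minimizing currents in hyperbolic space}, Comm. Pure Appl. Math. 42 (1989), 229--242.

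\bibitem{MN} F. C. Marques and A. Neves, \emph{Min-max theory and the Willmore conjecture}, Ann. of Math. 179 (2014), 683--782.

\bibitem{Ma} D. Martino, \emph{Comparison between renormalized volume and area in the Weil--Petersson topology}, arXiv:2609.03723.

\bibitem{MW} D. Martino and Y. Wang, \emph{Comparing the M\"obius and the Loewner energy of a Jordan curve}, arXiv:2611.41436.

\bibitem{OH} J. O'Hara, \emph{Energy of a knot}, Topology 30 (1991), 241--247.

\bibitem{SY} G. W. Semenoff and D. Young, \emph{Wavy Wilson line and AdS/CFT}, Internat. J. Modern Phys. A 20 (2005), 2833--2846.

\bibitem{Si} L. Simon, \emph{Lectures on Geometric Measure Theory}, Proc. Centre Math. Anal. Austral. Nat. Univ. 3, 1983.

\end{thebibliography}

\end{document}
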